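\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\H{\mathbb{H}}
\def\cG{\mathcal{G}}
\def\cT{\mathcal{T}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cC{\mathcal{C}}
\def\cV{\mathcal{V}}
\def\cJ{\mathcal{J}}
\def\fl{\mathfrak{l}}
\def\fz{\mathfrak{z}}
\def\fp{\mathfrak{p}}
\def\fa{\mathfrak{a}}
\def\fo{\mathfrak{o}}
\def\fI{\mathfrak{i}}
\def\ri{\mathrm{i}}
\def\Ad{\mathrm{Ad}}
\def\ad{\mathrm{ad}}
\def\Gr{\mathrm{Gr}}
\def\SU{\mathrm{SU}}
\def\red{\mathrm{red}}

\begin{document}

\begin{center}
{\Large\bf Lax's conjecture for compact Lie algebras\\[3pt]
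and the global structure of spin Sutherland models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The spin Sutherland models have conserved quantities given by the invariants of a polynomial
Lax matrix with values in a compact Lie algebra. For every compact Lie algebra and every degree
of the Lax matrix, we determine which values these invariants take, and we prove that all their
level sets, including the singular ones, are connected. The only restriction on the values is that
the spectrum be real for real spectral parameter. For unitary algebras this existence statement is
the Hermitian form of the Helton--Vinnikov theorem, which settled a conjecture of Lax. We also
prove it for the isotropy representations of all Riemannian symmetric spaces of non-compact type.
If the non-real zeros of the discriminant are simple, the level set modulo conjugation is a torus,
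whose dimension is found by counting these zeros. The results apply to the spin Sutherland,
Gaudin and argument shift systems of all compact groups on arbitrary orbits, to the Poisson-Lie
spin Sutherland models of $\SU(n)$, and to Horn's problem.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Many integrable systems of particles on the circle are reductions of free motion on a compact
Lie group $G$. A basic example is the spin Sutherland model,
\begin{equation}\label{Suth}
H=\frac12\langle p,p\rangle+\frac12\sum_{\alpha>0}\frac{1}{|\alpha|^2}\,
\frac{|\xi_\alpha|^2}{\sin^2(\alpha(q)/2)},
\end{equation}
where $q$ and $p$ are the positions and momenta, $\alpha$ runs over the positive roots, and
the spin $\xi$ is taken from a coadjoint orbit $\cO$. Feh\'er \cite{F1} constructed Poisson-Lie
analogues of these models from the Heisenberg double. He exhibited Lax matrices and integrals of
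motion for them, and asked for a fuller understanding of their integrability.

Work on this subject has concentrated on counting the integrals. Degenerate integrability on
generic symplectic leaves was established in \cite{Re} for (\ref{Suth}) and in \cite{F2} for
its Poisson-Lie analogue; see also \cite{FF}, and \cite{CJRX} for the singular strata in the
case of $\SU(3)$. Liouville integrability on generic leaves was proved in \cite{LN}. Such
counts describe the phase space near a generic invariant torus, and leave two global questions
open. Which values do the integrals take? Does a value determine one torus, or several? For
Hamiltonian torus actions the answers are the convexity and connectedness theorems of
\cite{At,GS}. For integrable systems in general there is no such theorem, since level sets can
be disconnected already in one degree of freedom.

For $G=\mathrm{U}(n)$ the first question is a classical one. Lax \cite{Lax} conjectured that every
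hyperbolic form in three variables is the determinant of a definite pencil of real symmetric
matrices. This was proved by Helton and Vinnikov \cite{HV}, see \cite{LPR}. The tori of
Hermitian representations of a smooth curve were described by Dubrovin \cite{Du} and Vinnikov
\cite{Vi}. Later proofs use matrix factorization \cite{GKVW} or the arithmetic of $\R[\lambda]$,
the latter covering matrix polynomials of any degree \cite{Ha}. Singular points of the
corresponding integrable systems were studied in \cite{BO,Iz}. For representations of compact
groups, the lifting of curves over invariants was considered in the smooth and real analytic
categories \cite{AKLM}. We are not aware of an earlier polynomial lifting theorem for general
compact Lie algebras or symmetric spaces, or of a connectedness theorem covering all singular
level sets.

The purpose of this paper is to answer both questions for all compact Lie algebras. The method
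combines Scheiderer's Hasse principle over $\R(\lambda)$ \cite{Sch} with dressing by rational
loops, a tool familiar from soliton theory \cite{TU}. The idea of analysing a level set
one point of the spectral line at a time comes from Ng\^o's work on the Hitchin fibration
\cite{Ngo}, and the local connectedness argument is that of Kazhdan and Lusztig \cite{KL}.
The feature that makes the compact case work is that a dressing transformation disappears when its
pole is moved to the real axis.

The paper is organized as follows. Section 2 introduces hyperbolic curves and relates them to the
model (\ref{Suth}). Section 3 contains the required facts about rational loops. The main theorem is
proved in Section 4. In Section 5 we treat invariant tori and symmetric spaces. Section 6 is devoted
to applications, and Section 7 to open questions.

Our main result is Theorem \ref{thm:main}: \emph{every hyperbolic curve is the spectrum of a Lax
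matrix of the same degree, and the Lax matrices with a given spectrum form a connected set.}
Theorem \ref{thm:tori} identifies the invariant tori, including the lower dimensional ones that arise
from real singularities of the spectrum. Theorem \ref{thm:sym} is Lax's conjecture for symmetric spaces. The
consequences for the spin models are Theorems \ref{thm:suth} and \ref{thm:PL}.

\section{Spectral invariants and hyperbolic curves}

Let $G$ be a connected compact Lie group with Lie algebra $\cG$. Fix a maximal torus $\T$, with Lie
algebra $\cT$ of dimension $r$, root system $\Phi$ and Weyl group $W$. Fix also a positive definite
invariant scalar product $(\,,)$ on $\cG$ and a faithful unitary representation of $G$.
Choose free homogeneous generators $I_1,\dots,I_r$ of $\R[\cG]^G\simeq\R[\cT]^W$, of degrees
$d_1,\dots,d_r$, and put
\begin{equation}
\chi=(I_1,\dots,I_r):\cG\to\R^r,\qquad \cS=\chi(\cG)=\chi(\cT).
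\end{equation}
The map $\chi$ separates the $G$-orbits. Over an algebraically closed field, each of its fibres
contains exactly one semisimple orbit. The closed set $\cS$ is explicit: it is the set where
the Gram matrix $(\nabla I_j,\nabla I_k)$, written as a polynomial in $\chi$, is positive
semidefinite \cite{PrS}.

For $m\geq0$, let $\cG_m$ be the space of polynomials $X(\lambda)$ of degree at most $m$ with
coefficients in $\cG$. A \emph{hyperbolic curve of degree $m$} is a tuple $a=(a_1,\dots,a_r)$ of real
polynomials such that
\begin{equation}\label{hyp}
\deg a_k\leq md_k\quad(k=1,\dots,r),\qquad a(\lambda)\in\cS\quad\hbox{for all }\lambda\in\R .
\end{equation}
The set $\cH_m$ of these curves depends only on the reflection group $W$. We write $X(\infty)$ for the
coefficient of $\lambda^m$ in $X$, and $a(\infty)$ for the tuple of coefficients of $\lambda^{md_k}$ in
$a_k$. The object of this paper is the \emph{spectral map}
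\begin{equation}
\chi_m:\cG_m\to\cH_m,\qquad X\mapsto\chi\circ X,\qquad\hbox{with fibres}\quad \cF_a=\chi_m^{-1}(a).
\end{equation}
Since $(X,X)$ is a polynomial in the $I_k(X)$, this map is proper. Each $\cF_a$ is a compact real
algebraic set, and so has finitely many connected components.

For $\mathrm{U}(n)$, a hyperbolic curve is a monic polynomial in a variable $\mu$, with coefficients
depending on $\lambda$, whose zeros are real for all real $\lambda$. For $G_2$, with suitable generators,
it is a pair of real polynomials of degrees at most $2m$ and $6m$ that satisfy $|a_2|\leq a_1^3$ on $\R$.

Identify coadjoint and adjoint orbits. The complete phase space of the model (\ref{Suth}), including
its singular strata, is \cite[Section 2]{F1}
\begin{equation}\label{Mred}
M_\red(\cO)=\{(g,J,\xi)\in G\times\cG\times\cO\mid J-\Ad(g)J+\xi=0\}/G .
\end{equation}
The Hamiltonian is a multiple of $(J,J)$. It takes the form (\ref{Suth}) when $g$ is conjugated into the
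regular part of $\T$. The variables $J$ and $\xi$ are constant along the unreduced flow. Hence the Lax matrix
\begin{equation}\label{laxS}
X(\lambda)=J+\lambda\xi\in\cG_1
\end{equation}
gives a map $M_\red(\cO)\to\cH_1$ whose components are integrals of motion.

\section{Dressing by rational loops}

\subsection{Rational Lax matrices}

Put $F=\R(\lambda)$, and denote the open upper half-plane by $\H$. We regard $G$ as a real algebraic group.
The elements of $G(F)$ and $\cG(F)$ are the rational maps into $G^\C$ and $\cG^\C$ whose values at real
points lie in $G$ and $\cG$. Their non-real poles come in conjugate pairs. An element of $G(F)$ has no pole
on $\R\cup\{\infty\}$, because $G$ is compact. Every element of $\cG(F)$, or of $\cG(R)$ for a real closure
$R$ of $F$, is semisimple, since it acts as a skew-symmetric operator over an ordered field.

We use the following theorem of Scheiderer \cite{Sch}, which holds over all perfect fields of virtual cohomological
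dimension at most one. \emph{A homogeneous space of a connected linear algebraic group over $F$ has an
$F$-point if it has a point over every real closure of $F$.}

\begin{lemma}\label{lem:rat}
Let $a\in\cH_m$. There exists $X\in\cG(F)$ with $\chi(X)=a$, and any two such elements are conjugate under
$G(F)$. If such an $X$ has no pole in $\H$, then $X\in\cF_a$.
\end{lemma}

\begin{proof}
The semisimple elements with invariants $a$ form a closed $F$-subvariety of $\cG$, which is a homogeneous space of $G$.
The statement `for every $\lambda$ there is an $X$ with $\chi(X)=a(\lambda)$' is true over $\R$. By Tarski's
transfer principle it is true over every real closure $R$ of $F$. Applying it to the indeterminate $\lambda\in R$
gives an $R$-point of our variety, and Scheiderer's theorem gives an $F$-point.

If $X$ and $X'$ are two such points, the elements $g$ with $\Ad(g)X'=X$ form a torsor under the centralizer of $X$. This
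centralizer is connected, being a Levi subgroup over the algebraic closure. The torsor has points over every $R$,
by transfer of the fact that $\chi$ separates the orbits in $\cG$. So it has an $F$-point.

Finally, $(X,X)$ is a polynomial in $\lambda$ of degree at most $2m$. By positivity, $X$ has no real pole and is
$O(\lambda^m)$ at infinity. If it has no pole in $\H$ either, then $X\in\cG_m$.
\end{proof}

\subsection{Dressing at one point}

Let $\fo=\C[[\zeta]]$ and $k=\C((\zeta))$, and let $\Gr=G^\C(k)/G^\C(\fo)$ be the affine Grassmannian. It is
the union of the projective varieties $\Gr_n$, consisting of the classes of those $\gamma$ for which $\gamma$ and $\gamma^{-1}$ have
poles of order at most $n$. Each $\Gr_n$ is stable under $G^\C(\fo)$. Every $\gamma\in\Gr$ has a unique representative
$u_\gamma(\zeta)$ which is a Laurent polynomial, takes values in $G$ for $|\zeta|=1$, and satisfies $u_\gamma(1)=1$. The map
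$\gamma\mapsto u_\gamma$ is a homeomorphism from $\Gr_n$ onto a compact set of Laurent polynomials of bounded degree
\cite[Chapter 8]{PS}.

For $v\in\H$ we use the local coordinate
\begin{equation}
\zeta_v=\frac{\lambda-v}{\lambda-\bar v},
\end{equation}
which maps the real line into the unit circle. If $f$ is meromorphic near $v$, we write $f_v$ for its expansion in powers of
$\zeta=\zeta_v$. The loop $u_\gamma\circ\zeta_v$ belongs to $G(F)$ and is regular away from $v$ and $\bar v$. Define
\begin{equation}
X[v,\gamma]=\Ad(u_\gamma\circ\zeta_v)^{-1}X,\qquad X\in\cG(F).
\end{equation}
For fixed real $\lambda$, the value $X[v,\gamma](\lambda)$ is continuous in $(v,\gamma)\in\H\times\Gr_n$. For $Y\in\cG^\C(k)$ put
\begin{equation}
S(Y)=\{\gamma\in\Gr\mid \Ad(\gamma)^{-1}Y\in\cG^\C(\fo)\}.
\end{equation}
Then $X[v,\gamma]$ has no pole at $v$ if and only if $\gamma\in S(X_v)$. By Lemma \ref{lem:rat},
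\begin{equation}\label{crit}
\hbox{for }X\in\cF_a:\qquad X[v,\gamma]\in\cF_a\iff\gamma\in S(X_v).
\end{equation}

The sets $S(Y)$ are affine Springer fibres. The next two lemmas are well known for regular semisimple $Y$
\cite{KL,Ngo}. We include proofs because we cannot assume regularity.

\begin{lemma}\label{lem:nonempty}
If $Y\in\cG^\C(k)$ is semisimple and $\chi(Y)\in\fo^r$, then $S(Y)$ is not empty.
\end{lemma}

\begin{proof}
The element $Y$ lies in the Lie algebra of a maximal $k$-torus, which splits over a finite Galois extension $k'$. The
weights of this torus take integral values on $Y$, because $\chi$ is a finite map on $\cT^\C$. So $Y$ lies in the parahoric
subalgebra of every point of the apartment of this torus in the building over $k'$. The Galois group acts on this apartment by
affine maps, and has a fixed point. Since $k'/k$ is tamely ramified, the fixed point belongs to the building over $k$ \cite{Pr}.
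Thus $Y$ lies in a parahoric subalgebra of $\cG^\C(k)$. Its image in the reductive quotient lies in a Borel subalgebra, so $Y$
lies in an Iwahori subalgebra. All Iwahori subalgebras are conjugate to one contained in $\cG^\C(\fo)$.
\end{proof}

If $L\supset\T^\C$ is a Levi subgroup of $G^\C$, its affine Grassmannian $\Gr_L$ is a closed subset of $\Gr$. The connected components
$\Gr_L^c$ are labelled by $c\in\pi_1(L)$, and each contains a point $\zeta^\eta$, where $\eta$ is a cocharacter of $\T$.

\begin{lemma}\label{lem:local}
Let $Y\in\cG^\C(\fo)$, and let $x\in\cT^\C$ be conjugate to the semisimple part of $Y(0)$. Let $L$ be the centralizer of $x$, with
Lie algebra $\fl$.
\begin{enumerate}
\item[(i)] There is $b\in G^\C(\fo)$, convergent if $Y$ is, such that $Y_1=\Ad(b)^{-1}Y$ belongs to $\fl(\fo)$ and $Y_1(0)$ has
semisimple part $x$.
\item[(ii)] We have $S(Y)\subset b\,\Gr_L$. Any two points of $S(Y)\cap b\,\Gr_L^c$ are joined by a chain of projective lines in $S(Y)$.
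\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $Y(0)$ has semisimple part $x$. Then $\ad\,Y(0)$ is invertible on $\cG^\C/\fl$, so the action map
$G^\C\times\fl\to\cG^\C$ is a submersion at $(1,Y(0))$. This proves (i). For (ii) we may replace $Y$ by $Y_1$ and $b$ by $1$.

Take a point of $S(Y)$. By (i), it has a representative $\gamma$ such that $Y_2=\Ad(\gamma)^{-1}Y$ lies in $\fl(\fo)$ and $Y_2(0)$
has semisimple part $x$. Let $V_\mu$ be an eigenspace of $x$ in the faithful representation. For $Y$ as well as for $Y_2$, the space
$V_\mu\otimes k$ is the sum of the generalized eigenspaces whose eigenvalues reduce to $\mu$. So $\gamma$ preserves every $V_\mu\otimes k$.
It commutes with $x$, which means that $\gamma\in L(k)$.

Let $I\subset L(\fo)$ be the standard Iwahori subgroup, with Lie algebra $\fI$. Every point of $S(Y)$ has a representative
$\gamma\in L(k)$ with $\Ad(\gamma)^{-1}Y\in\fI$, because the Borel subalgebras cover $\fl$. Suppose that two points lie in the same component
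of $\Gr_L$. By the Bruhat decomposition, we can choose such representatives in the form $\gamma$ and $\gamma w$, where $w$ represents a product of
simple affine reflections of $L$. We use induction on the length of $w$.

Let $s$ be the first letter of a reduced word for $w$, and put $Z=\Ad(\gamma)^{-1}Y$. Comparing affine root spaces gives
\begin{equation}
Z\in\fI\cap\Ad(w)\fI\subset\fI\cap\Ad(s)\fI .
\end{equation}
Let $P_s\supset I$ be the minimal parahoric subgroup of type $s$. The image of $Z$ in the reductive quotient of its Lie algebra therefore
lies in $\cT^\C$. All roots of $L$ vanish on this image, since their values are reductions of eigenvalues of $\ad\,Y$ on $\fl(k)$, and
$\ad\,Y(0)$ is nilpotent on $\fl$. So the image is central, and $\Ad(p)^{-1}Z\in\fI$ for every $p\in P_s$. The image of the projective line
$\gamma P_s/I$ in $\Gr_L$ thus lies in $S(Y)$. It joins $\gamma$ to $\gamma s$, and we continue with the shorter element $s^{-1}w$.
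\end{proof}

\section{The range and the fibres of the spectral map}

\begin{theorem}\label{thm:main}
For every compact Lie algebra $\cG$ and every $m\geq0$, the spectral map $\chi_m:\cG_m\to\cH_m$ is surjective and all its fibres are connected.
\end{theorem}

\begin{proof}
Let $a\in\cH_m$. Lemma \ref{lem:rat} provides $X\in\cG(F)$ with $\chi(X)=a$. If $X$ has a pole at $v\in\H$, choose $\gamma\in S(X_v)$ by
Lemma \ref{lem:nonempty}. Then $X[v,\gamma]$ has the same invariants and fewer poles in $\H$. After finitely many steps we reach an
element of $\cF_a$. This proves surjectivity.

Connectedness will be deduced from the following assertion.
\begin{quote}
$(*)$ If $X\in\cF_a$, $v\in\H$ and $\gamma\in S(X_v)$, then $X[v,\gamma]$ lies in the connected component $\cC$ of $\cF_a$ that contains $X$.
\end{quote}

\emph{Step 1: $(*)$ implies the theorem.} Let $X,X'\in\cF_a$. By Lemma \ref{lem:rat}, $X'=\Ad(g)^{-1}X$ for some $g\in G(F)$. We use induction on
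the number of poles of $g$ in $\H$. If there are none, $g$ is constant, and $X'\in\cC$ because $G$ is connected. Otherwise let $v$ be a pole,
and let $\gamma\in\Gr$ be the class of $g_v$. Then $\gamma\in S(X_v)$, since $X'$ has no pole at $v$. So $X[v,\gamma]\in\cC$ by $(*)$. This
element is conjugated to $X'$ by $(u_\gamma\circ\zeta_v)^{-1}g$, which has fewer poles in $\H$.

\smallskip
\emph{Step 2: $(*)$ at generic points.} Write
\begin{equation}
\det\bigl(t-\ad\,X(\lambda)\bigr)=t^{\kappa}\bigl(\delta(\lambda)+O(t)\bigr),\qquad\delta\not\equiv0,
\end{equation}
and let $U$ be the complement in $\H$ of the zeros of $\delta$. This is a connected set. For $v\in U$, Lemma \ref{lem:local}(i) gives a holomorphic
map $b$ on a disc around $v$ such that $Y=\Ad(b)^{-1}X$ takes values in $\fl$. Here $\dim\fl=\kappa$. After shrinking the disc, $\ad\,Y$ is invertible on
$\cG^\C/\fl$, and is therefore nilpotent on $\fl$. But $X$ is semisimple over $F$. Hence
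\begin{equation}\label{central}
Y\hbox{ takes values in the centre of }\fl,
\end{equation}
and the centralizer of each of its values is $L$. By Lemma \ref{lem:local}(ii),
\begin{equation}
S(X_{v'})\cap\Gr_n=b_{v'}\,(\Gr_L\cap\Gr_n)
\end{equation}
for all $v'$ in the disc and all $n$. For fixed $\gamma\in\Gr_L\cap\Gr_n$, the element $X[v',b_{v'}\gamma]$ of $\cF_a$ depends continuously on $v'$.
Consider, for fixed $n$, the set of those components of $\cF_a$ that meet
\begin{equation}\label{Sn}
\{X[v,\gamma]\mid\gamma\in S(X_v)\cap\Gr_n\}.
\end{equation}
We have shown that this set of components is locally constant as a function of $v\in U$. So it does not depend on $v$.

Now let $v\in U$ tend to $0$. For real $\lambda\neq0$ we have $\zeta_v(\lambda)\to1$, and so $u_\gamma(\zeta_v(\lambda))\to1$ uniformly in
$\gamma\in\Gr_n$. An element of $\cG_m$ is determined by its values at $m+1$ points. Hence the set (\ref{Sn}) converges to $X$. As $\cC$ is open in
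$\cF_a$, the set (\ref{Sn}) is contained in $\cC$ for small $v$, and therefore for all $v\in U$.

\smallskip
\emph{Step 3: $(*)$ at arbitrary points.} Let $v\in\H$, and take $b$, $L$ and $Y=\Ad(b)^{-1}X$ near $v$ as in Lemma \ref{lem:local}(i). By
Lemma \ref{lem:local}(ii) and continuity, it is enough to find, for each $c\in\pi_1(L)$, one point $\gamma\in\Gr_L^c$ with $X[v,b_v\gamma]\in\cC$.
Such a point automatically satisfies $b_v\gamma\in S(X_v)$, by (\ref{crit}).

Choose a cocharacter $\eta$ in the class $c$, and a sequence $v_j\in U$ converging to $v$. For large $j$, the operator $\ad\,Y(v_j)$ is invertible on
$\cG^\C/\fl$. We may therefore carry out the conjugation leading to (\ref{central}) at $v_j$ inside $L$. This gives $\ell_j\in L(\fo)$ such that
$\Ad(\ell_j)^{-1}Y_{v_j}\in\cT^\C(\fo)$. Put $\gamma_j=\ell_j\zeta^\eta\in\Gr_L$. Then $b_{v_j}\gamma_j\in S(X_{v_j})$, and Step 2 gives
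\begin{equation}\label{seq}
X[v_j,b_{v_j}\gamma_j]\in\cC .
\end{equation}
All the $\gamma_j$ lie in the closure of the orbit $L(\fo)\zeta^\eta$, which is a compact subset of $\Gr_L^c\cap\Gr_n$ for some $n$. A subsequence
converges to some $\gamma\in\Gr_L^c$. Along this subsequence, (\ref{seq}) converges at every real $\lambda$ to $X[v,b_v\gamma]$. Since $\cC$ is compact,
the limit belongs to $\cC$.
\end{proof}

Call $a\in\cH_m$ \emph{strictly hyperbolic} if $a(\lambda)$ is the image of a regular element of $\cT$ for every $\lambda\in\R\cup\{\infty\}$.
The following corollary extends a result of Nuij \cite{Nu} on hyperbolic polynomials to curves associated with any Weyl group.

\begin{corollary}\label{cor:dense}
The strictly hyperbolic curves form a dense and connected subset of $\cH_m$.
\end{corollary}

\begin{proof}
The non-regular elements of $\cG$ form a semialgebraic cone of codimension at least $3$. Evaluation at a point of $\R\cup\{\infty\}$ is a surjective linear
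map $\cG_m\to\cG$. So the $X\in\cG_m$ that meet this cone at some such point form a closed semialgebraic set of codimension at least $2$. Its complement
is dense and connected, and by Theorem \ref{thm:main} it is mapped onto the set of strictly hyperbolic curves.
\end{proof}

\section{Invariant tori and symmetric spaces}

In this section we use the Iwasawa decomposition of loop groups \cite[Chapter 8]{PS}. Let $K$ be a connected compact group, and $D$ a closed disc
in the Riemann sphere. Every smooth loop $h:\partial D\to K^\C$ has a factorization
\begin{equation}\label{Iw}
h=ub,
\end{equation}
where $u$ is a smooth loop in $K$, and $b$ extends to a holomorphic map from the interior of $D$ to $K^\C$. The factors are unique up to a constant element
of $K$. After normalization they depend continuously on $h$, and they are real analytic if $h$ is.

\subsection{Invariant tori}

The discriminant $\prod_{\alpha\in\Phi}\alpha$ is a polynomial in $\chi$. Its value on $a\in\cH_m$ is a real polynomial $\Delta_a(\lambda)$ of degree
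at most $m|\Phi|$. For $X\in\cG_m$, let $\cG_X\subset\cG$ be the common centralizer of the coefficients of $X$.

\begin{theorem}\label{thm:tori}
Let $a\in\cH_m$, and suppose that $\Delta_a\not\equiv0$ has exactly $\nu$ zeros in $\H$, all of them simple. No condition is imposed on its real zeros. Then
$\cF_a/G$ is a torus of dimension
\begin{equation}\label{dim}
\nu-r+\dim\cG_X,\qquad X\in\cF_a .
\end{equation}
\end{theorem}

The proof shows that the standard Lax flows, solved by factorization as in \cite{RS}, act transitively. The comparison of two Lax matrices through a torsor
under their centralizer follows \cite{DG,Ngo}.

\begin{proof}
The centre of $\cG$ plays no role, so we assume that $G$ is semisimple of adjoint type. We regard $X\in\cF_a$ as a section of
$\cG^\C\otimes\cO_{\mathbb P^1}(m)$, and put $C=\R\cup\{\infty\}$ and $D=\H\cup C$. Sections over $C$ or $D$ are understood to be holomorphic on a neighbourhood.

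\smallskip
\emph{The centralizer bundle.} We first check that $X(v)$ is a regular element of $\cG^\C$ for every $v\in\H$. In the normal form of Lemma \ref{lem:local}(i),
$\Delta_a$ is a unit times the discriminant of $\fl$. The latter is a polynomial in the basic invariants of $[\fl,\fl]$, all of which vanish at $v$. For reasons
of degree, it has a linear term only if $[\fl,\fl]\simeq\mathfrak{sl}_2$. At a simple zero we are therefore in this case, and the nilpotent part of $X(v)$ is
non-zero. So $X(v)$ is regular.

Let $\fz$ be the kernel of $\ad\,X$, taken as a sheaf. It is a subbundle of rank $r$ of the trivial bundle with fibre $\cG^\C$, and its fibres are Abelian. At a
non-real point, its fibre is the centralizer of the value of $X$. At a point of $C$, its fibre is the complexification of an $r$-dimensional Abelian subalgebra of
$\cG$, and is thus a Cartan subalgebra.

The form $(X,[\,\cdot\,,\cdot\,])$ on the quotient bundle $\cG^\C/\fz$ has a determinant of degree $m|\Phi|+2\deg\fz$. This determinant has no zero outside $C$.
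Near $C$ it differs from $\Delta_a$ by a unit, and so it has $m|\Phi|-2\nu$ zeros. Hence $\deg\fz=-\nu$. Since $H^0(\fz)=\cG_X^\C$, the Riemann--Roch theorem shows that
$\dim H^1(\fz)$ is the number (\ref{dim}).

Let $\cJ$ be the sheaf on $D$ of holomorphic maps into $G^\C$ that centralize $X$. The value of a section of $\cJ$ at a point lies in the exponential of the fibre of
$\fz$. On $\H$ this holds because regular elements have connected Abelian centralizers in the adjoint group \cite{Ko}. On $C$ it holds because the value centralizes a
Cartan subalgebra. Taking logarithms near the identity, we get an exact sequence
\begin{equation}
0\to\Lambda\to\fz\xrightarrow{\exp}\cJ\to1 .
\end{equation}
The sheaf $\Lambda$ has finitely generated stalks and is locally constant away from the $\nu$ zeros. The disc $D$ retracts onto a tree containing these zeros. So
$H^1(D,\Lambda)$ is countable and $H^2(D,\Lambda)=0$. As $H^1(D,\fz)=0$, we conclude that
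\begin{equation}\label{van}
H^1(D,\cJ)=0,\qquad \Gamma(D,\cJ)/\exp\Gamma(D,\fz)\ \hbox{ is countable.}
\end{equation}

\emph{The flows.} Let $\cV$ be the vector space of tuples $f=(f_1,\dots,f_r)$, where $f_j$ is a real section over $C$ of $\cO_{\mathbb P^1}(m-md_j)$. Put
\begin{equation}
P_f(X)=\sum_jf_j\,\nabla I_j(X),\qquad e^{\ri P_f(X)}=ub,\qquad f\cdot X=\Ad(b)X=\Ad(u)^{-1}X,
\end{equation}
using (\ref{Iw}). The map $f\cdot X$ is holomorphic on $\H$ and is $\cG$-valued on $\R$. By reflection, it belongs to $\cF_a$. The identity
$P_{f'}(\Ad(b)X)=\Ad(b)P_{f'}(X)$ shows that we have defined an action of the additive group $\cV$ on $\cF_a/G$. It is continuous on finite dimensional subspaces of $\cV$.

Fix $X$, and let $\tau$ be the conjugation on $\Gamma(C,\fz)$ whose fixed points are the $\cG$-valued sections. Compute $H^1(\fz)$ from the two closed half-planes. We see that
the space of sections $\ri P$ with $P=\tau P$, taken modulo the sections
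\begin{equation}\label{cob}
h-\tau h,\qquad h\in\Gamma(D,\fz),
\end{equation}
is a real form of $H^1(\fz)$. The gradients define a map $\bigoplus_j\cO_{\mathbb P^1}(m-md_j)\to\fz$ with torsion cokernel, which is surjective on $H^1$. So
$f\mapsto\ri P_f(X)$ maps $\cV$ onto this real form. Call its kernel $\cV_0$.

Since $e^{h-\tau h}=e^{-h-\tau h}e^{2h}$, adding a section (\ref{cob}) to $\ri P$ does not change the class of the dressed Lax matrix. In particular $\cV_0$ fixes the class of $X$.
Conversely, suppose that $f$ fixes this class. Then we can take $b\in\Gamma(D,\cJ)$. If $b=e^{2h}$ with $h\in\Gamma(D,\fz)$, then $\ri P_f(X)-2h$ is $\cG$-valued on $C$, which means that
$\ri P_f(X)=h-\tau h$. By (\ref{van}), the stabilizer is countable modulo $\cV_0$.

\smallskip
\emph{Transitivity.} Let $X'\in\cF_a$, and write $X'=\Ad(g)^{-1}X$ with $g\in G(F)$. The equation $\Ad(b)X=X'$ has a holomorphic solution near every point of $D$. Near $C$ we can take
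$g^{-1}$. On $\H$, both $X$ and $X'$ are regular and have the same invariants, so both are locally conjugate to the same curve in Kostant's section \cite{Ko}. The solutions form a
$\cJ$-torsor, and by (\ref{van}) there is a solution $b$ on all of $D$.

On $C$, the loop $gb$ takes values in the complex tori $\exp\fz$. Its polar decomposition is $gb=u_0e^{\ri P}$, with $u_0$ in $G$ and $P=\tau P\in\Gamma(C,\fz)$. Then
$e^{\ri P}=(u_0^{-1}g)\,b$ is a factorization (\ref{Iw}). Modulo (\ref{cob}) we can replace $P$ by some $P_f(X)$. Hence $X'$ and $f\cdot X$ have the same class.

A complement of $\cV_0$ in $\cV$ is a vector group of dimension (\ref{dim}). It acts continuously and transitively on the compact Hausdorff space $\cF_a/G$, with closed and countable,
hence discrete, stabilizer. By the Baire category theorem, $\cF_a/G$ is homeomorphic to the quotient group, which is therefore a torus.
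\end{proof}

\subsection{Lax's conjecture for symmetric spaces}

Let $\mathfrak k+\fp$ be a Cartan decomposition of a real semisimple Lie algebra, and let $K$ be the connected compact group generated by $\ad\,\mathfrak k$. Choose a maximal Abelian
subspace $\fa\subset\fp$, with Weyl group $W$. Then $\R[\fp]^K\simeq\R[\fa]^W$, and we define $\chi$ and $\cH_m$ as before.

\begin{theorem}\label{thm:sym}
For every $a\in\cH_m$ there is a $\fp$-valued polynomial $X(\lambda)$ of degree at most $m$ such that $\chi\circ X=a$.
\end{theorem}

\begin{proof}
The group $W$ is also the Weyl group of a compact Lie algebra, so Corollary \ref{cor:dense} applies. The spectral map of $\fp$ is proper, and so has closed image. We may therefore assume
that $a$ is strictly hyperbolic. Put $\lambda=\cot\theta$. There are polynomials $\tilde a_j(z)$ such that
\begin{equation}
(\sin\theta)^{md_j}a_j(\cot\theta)=e^{-\ri md_j\theta}\,\tilde a_j(e^{2\ri\theta}).
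\end{equation}
The left-hand sides are the invariants of a regular element $A(\theta)$ in the positive Weyl chamber of $\fa$, which depends smoothly on $\theta$. By Kostant and Rallis \cite{KR}, the map
$\chi:\fp^\C\to\C^r$ has a polynomial section $\sigma$, and its fibre through a regular element of $\fa$ is a single $K^\C$-orbit. Define
\begin{equation}
Z(\theta)=e^{-\ri m\theta}\,\sigma\bigl(\tilde a(e^{2\ri\theta})\bigr),\qquad
N_\theta=\{h\in K^\C\mid\Ad(h)Z(\theta)\in\fp\}.
\end{equation}
Then $\chi(Z(\theta))=\chi(A(\theta))$. Also $N_{\theta+\pi}=N_\theta$, because $Z(\theta+\pi)=\pm Z(\theta)$.

The action map $K^\C\times\fa^\C\to\fp^\C$ is a submersion at regular elements. So locally in $\theta$ there is a smooth $h_0(\theta)\in K^\C$ with $\Ad(h_0)Z=A$. The stabilizer of $A(\theta)$
in $K^\C$ is $M\exp(\ri\mathfrak m)$, where $M$ is the centralizer of $\fa$ in $K$ and $\mathfrak m$ is its Lie algebra. Since $\chi$ separates the $K$-orbits in $\fp$,
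\begin{equation}
N_\theta=K\exp(\ri\mathfrak m)\,h_0(\theta).
\end{equation}
Thus the sets $N_\theta$ form a smooth fibre bundle over the circle $z=e^{2\ri\theta}$, with connected fibres. Choose a smooth section $h(z)$, and factorize it as $h=ub$ by (\ref{Iw}) on the unit disc. Then
\begin{equation}
\tilde X(\theta)=\Ad(b)Z(\theta)=\Ad(u)^{-1}\Ad(h)Z(\theta)
\end{equation}
takes values in $\fp$. Its Fourier series contains only the frequencies $-m,-m+2,\dots$, because $b$ and $\sigma\circ\tilde a$ are holomorphic in the disc. Being real, it contains no frequency above $m$.
So $\tilde X(\theta)=(\sin\theta)^mX(\cot\theta)$ for a polynomial $X$ of degree at most $m$, and $\chi\circ X=a$.
\end{proof}

\begin{remark}
For $\mathfrak{sl}(n,\R)$ and $m=1$, this is Lax's original conjecture. Connectedness does not extend to this setting. The definite real symmetric representations of a smooth hyperbolic plane curve of
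positive genus fall into finitely many classes, and there is more than one \cite{Vi}.
\end{remark}

\section{Applications to integrable systems}

We shall use two elementary facts. Centralizers in $G$ of elements of $\cG$ are connected. A compact Hausdorff space that maps continuously onto a connected Hausdorff space, with connected fibres, is connected.

\subsection{Spin Sutherland models and their Poisson-Lie analogues}

\begin{theorem}\label{thm:suth}
Let $G$ be any connected compact Lie group and $\cO$ any orbit. The invariants of the Lax matrix {\rm(\ref{laxS})} map the phase space $M_\red(\cO)$ onto
\begin{equation}\label{range}
\{a\in\cH_1\mid a(0)=a(1),\ a(\infty)=\chi(\cO)\},
\end{equation}
and every level set is compact and connected.
\end{theorem}

\begin{proof}
The constraint in (\ref{Mred}) says that $X(1)=\Ad(g)X(0)$ and $X(\infty)\in\cO$. So the image is contained in (\ref{range}). Let $a$ belong to (\ref{range}). Before dividing by $G$, its level set is the compact set
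\begin{equation}
\{(g,X)\in G\times\cF_a\mid\Ad(g)X(0)=X(1)\}.
\end{equation}
This maps onto $\cF_a$, and its fibres are cosets of the centralizers of the elements $X(0)$. The claim follows from Theorem \ref{thm:main}.
\end{proof}

Suppose that $\cG$ is semisimple, that Theorem \ref{thm:tori} applies with $\cG_X=0$, and that $X(0)$ is regular. Then the level set maps onto a torus of dimension $\nu-r$, with $r$-dimensional tori as fibres.
For strictly hyperbolic $a$ we have $\nu=|\Phi|/2=\frac12\dim\cO$. Each real double zero of $\Delta_a$ lowers the dimension by one.

We turn to the Poisson-Lie models of \cite{F1} for $G=\SU(n)$. Let $B$ be the group of upper triangular matrices with positive diagonal and determinant $1$. An element of the Heisenberg double
$\mathrm{SL}(n,\C)$ is written as $b_Lg_R^{-1}=g_Lb_R^{-1}$, with $g_L,g_R\in G$ and $b_L,b_R\in B$. A dressing orbit $\cO_B$ consists of the $S\in B$ for which $SS^\dagger$ has given eigenvalues
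$s_1,\dots,s_n$. The reduced phase space is the quotient of the set where $b_Lb_RS=1$ and $S\in\cO_B$. Put
\begin{equation}
L=b_Rb_R^\dagger,\qquad L'=g_R^{-1}Lg_R=b_L^{-1}(b_L^{-1})^\dagger .
\end{equation}
The pair $(g_R,L)$ parametrizes the double, and the gauge orbits are the orbits of simultaneous conjugation of this pair \cite[Sections 3, 4 and 6.2]{F1}. The Lax matrix of \cite[Section 6.2]{F1} is
$L+\lambda L'$. Its spectral invariants are the coefficients of
\begin{equation}
f(x,y,z)=\det(xL+yL'+z).
\end{equation}

\begin{theorem}\label{thm:PL}
A real form $f$ of degree $n$ with $f(0,0,1)=1$ is attained on the reduced phase space if and only if the following conditions hold:
\begin{enumerate}
\item[(i)] for all real $x$ and $y$, the zeros of $z\mapsto f(x,y,z)$ are real;
\item[(ii)] $f(1,0,z)=f(0,1,z)$, and the zeros of this polynomial are negative;
\item[(iii)] $f(x,y,0)=\prod_j(x+s_jy)$.
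\end{enumerate}
Every level set of $f$ is compact and connected.
\end{theorem}

\begin{proof}
The constraint determines $S=b_R^{-1}b_L^{-1}$. Then $SS^\dagger=b_R^{-1}L'(b_R^{-1})^\dagger$ is similar to $L^{-1}L'$. So $S\in\cO_B$ is equivalent to (iii), and the conditions are necessary.
Conversely, (i) says that $f$ defines a hyperbolic curve of degree $1$ for $\mathrm{U}(n)$. By Theorem \ref{thm:main}, the Hermitian pairs $(L,L')$ that represent $f$ form a non-empty, compact, connected set.
By (ii) and (iii), the two matrices of such a pair are positive definite, have determinant $1$ and are conjugate. The elements $g_R\in\SU(n)$ with $L'=g_R^{-1}Lg_R$ form a coset of the connected centralizer of $L$.
\end{proof}

Here the description of the range also follows from \cite{HV}. The connectedness of all level sets requires Theorem \ref{thm:main}.

\subsection{Gaudin systems, argument shift and Horn's problem}

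Take distinct real numbers $\lambda_1,\dots,\lambda_m$, orbits $\cO_1,\dots,\cO_m$ and an element $A\in\cG$. The Hamiltonians of the Gaudin system on $\cO_1\times\dots\times\cO_m$ are the invariants of
\begin{equation}\label{gaudin}
X(\lambda)=\prod_{j=1}^m(\lambda-\lambda_j)\Bigl(A+\sum_{j=1}^m\frac{\xi_j}{\lambda-\lambda_j}\Bigr),\qquad\xi_j\in\cO_j .
\end{equation}
For $m=1$ this is the argument shift system of Mishchenko and Fomenko \cite{MF}. For any list of distinct real points we write $c_j=\prod_{i\neq j}(\lambda_j-\lambda_i)$.

\begin{corollary}
For arbitrary $A$ and arbitrary orbits, the range of the Gaudin Hamiltonians is the set of $a\in\cH_m$ with $a(\infty)=\chi(A)$ and $a(\lambda_j)=\chi(c_j\cO_j)$ for all $j$. Every level set is connected.
\end{corollary}

\begin{proof}
For such an $a$, the level set is $\cF_a^A=\{X\in\cF_a\mid X(\infty)=A\}$. We have $\cF_a\simeq G\times_{G_A}\cF_a^A$, where the centralizer $G_A$ is connected. So $\cF_a^A$ and $\cF_a$ have the same number of components.
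\end{proof}

The next consequence describes the solutions of Horn's problem in terms of the Weyl group alone.

\begin{corollary}\label{cor:horn}
Let $\fp$, $\fa$ and $K$ be as in Theorem \ref{thm:sym}. Take $\mu_1,\dots,\mu_{m+2}\in\fa$ and distinct real numbers $\lambda_1,\dots,\lambda_{m+2}$. There exist $\xi_j\in\Ad(K)\mu_j$ with $\sum_j\xi_j=0$ if and only if
some $a\in\cH_m$ satisfies $a(\lambda_j)=\chi(c_j\mu_j)$ for all $j$.
\end{corollary}

\begin{proof}
By Lagrange interpolation, $\sum_j\xi_j=0$ holds if and only if there is a polynomial $X$ of degree at most $m$ with $X(\lambda_j)=c_j\xi_j$. Now apply Theorem \ref{thm:sym}.
\end{proof}

\begin{remark}
For unitary groups, a link between Horn's problem and hyperbolic curves was developed by Speyer \cite{Sp}. Kapovich, Leeb and Millson proved that the solution of Horn's problem for $\fp$ depends only on $W$ \cite{KLM}.
Corollary \ref{cor:horn} recovers this, and Theorem \ref{thm:sym} shows that the same is true of the spectra of entire polynomial families. Read in the other direction, the corollary says that the Horn inequalities solve the
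interpolation problem for hyperbolic curves at $m+2$ points.
\end{remark}

\section{Discussion and outlook}

We have shown that the spectral map of a compact Lie algebra shares two properties with the moment map of a torus action. Its image is cut out by explicit inequalities, and its fibres are connected. Real singularities of
the spectrum only lower the dimension of the invariant tori. For generically regular Lax matrices, any more complicated fibre must come from a multiple zero of the discriminant away from the real axis. For such fibres,
and for those with vanishing discriminant, we proved connectedness but did not determine the topology.

Our result on the Poisson-Lie models is restricted to $\SU(n)$, where the Lax matrix of \cite{F1} is a Hermitian pencil. For other groups the sum $L+\lambda L'$ lies neither in the group nor in the Lie algebra, and
Theorem \ref{thm:main} does not apply to it. The elliptic spin models call for a version of the theorem in which the half-plane is replaced by an annulus. The Hasse principle remains valid there, but the dressing
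transformations then change the underlying bundle.

It would be interesting to know whether the range (\ref{range}), after fixing $a(0)$, is always a closed ball, and how its action variables are related to the polytopes that count tensor product multiplicities. Finally, the
definition of $\cH_m$ makes sense for every finite reflection group. Corollary \ref{cor:horn} thus suggests a formulation of Horn's problem for $H_3$ and $H_4$, where no Lie algebra is available.

\end{document}
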